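\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\MM}{\mathbb M}
\newcommand{\m}{\mathfrak m}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Sg}{\Sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

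\title[Quasi-local mass without embeddings]{Quasi-local mass without isometric embeddings and the total mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By maximizing a penalized Brown--York Hamiltonian over spin fill-ins, we define a quasi-local energy in all dimensions. It is nonnegative under the dominant energy condition and vanishes for every untrapped boundary in Minkowski space. On asymptotically flat and asymptotically hyperbolic initial data, it converges to the total energy-momentum along exhaustions that need not be round, convex or spherical. In the asymptotically flat case, its infimum over all unit observers converges to the ADM mass.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about recovering the total mass from the boundary data of large domains. Miao, Tam and Xie \cite{MTX} proved that the Brown--York integral of $H_0-H$ tends to the total mass along nearly round hypersurfaces in asymptotically flat manifolds. They proved a weighted version along coordinate spheres in asymptotically hyperbolic manifolds. The term $H_0$ comes from an isometric embedding into the model space. In dimensions $n\ge4$ the embedding problem is overdetermined, and a solution has to be assumed. We construct a quasi-local mass that needs no embedding, roundness or time symmetry, and we determine its limits.

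We begin with notation and definitions. Let $(M^n,g,k)$ be a smooth initial data set with $n\ge3$, and fix $\kappa\in\{0,1\}$. Put
\[
\pi=k-(\tr k)g,\quad 2\mu=R_g+(\tr k)^2-|k|^2+\kappa n(n-1),\quad J=\dv\pi .
\]
The \emph{dominant energy condition} (DEC) is $\mu\ge|J|$. We write
\[
b_n=\frac1{2(n-1)\omega_{n-1}},\qquad a=\frac{4(n-1)}{n-2},
\]
where $\omega_{n-1}$ is the volume of the unit sphere in $\R^n$. Let $(\MM,g_0)$ be $\R^n$ if $\kappa=0$ and $\HH^n$ if $\kappa=1$. In $\HH^n$, $\rho$ is the distance to a fixed origin. The centered balls and spheres of $\MM$ are $B_r$ and $S_r$.

\begin{definition}\label{d-asym}
Suppose $M$ is connected and, outside a compact set, is identified with the exterior of a ball in $\MM$. Let $h=g-g_0$.
\begin{enumerate}
\item[(i)] The data are \emph{asymptotically flat} (AF) if $\kappa=0$, $\mu$ and $J$ are integrable, and for some $\tau>\frac{n-2}2$,
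\[
|h|+|x|(|\p h|+|k|)+|x|^2(|\p^2h|+|\p k|)=O(|x|^{-\tau}).
\]
\item[(ii)] They are \emph{asymptotically hyperbolic} (AH) if $\kappa=1$, $e^\rho\mu$ is integrable, and for some $\tau>\frac n2$,
\[
|h|+|\nabla_0h|+|\nabla_0^2h|+|k|=O(e^{-\tau\rho}).
\]
\end{enumerate}
Decreasing $\tau$ if necessary, we take $\tau<n-2$ in (i) and $\tau<n$ in (ii).
\end{definition}

By a \emph{potential} we mean a constant on $\R^n$, or a solution of $\nabla_0^2V=Vg_0$ on $\HH^n$. For a potential $V$, set
\[
\mathbb U(V,h)=V(\dv_0h-d\tr_0h)-h(\nabla_0V,\cdot)+(\tr_0h)\,dV,
\]
\[
\mathbf M(V)=b_n\lim_{r\to\infty}\int_{S_r}\mathbb U(V,h)(\nu_0).
\]
In the AH case $\mathbf M$ is the mass functional of \cite{CH}. In the AF case the ADM energy is $E=\mathbf M(1)$, and the ADM momentum is $\mathbf P_i=2b_n\lim\int_{S_r}\pi(\nu,\p_i)$.

Let $\Sg$ be a closed hypersurface with a spin structure, induced metric $\gamma$, outward unit normal $\nu$ and mean curvature $H$. Put
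\[
\theta_\pm=H\pm\tr_\Sg k,\qquad \alpha=k(\nu,\cdot)|_{T\Sg}.
\]
We call $\Sg$ \emph{untrapped} if $\theta_+>0$ and $\theta_->0$.

\begin{definition}\label{d-fill}
A \emph{fill-in} of $(\Sg,\gamma)$ is a compact spin initial data set $\Omega'$ satisfying the DEC, such that:
\begin{enumerate}
\item[(i)] a union of components of $\p\Omega'$ is identified with $(\Sg,\gamma)$ as a spin manifold, is untrapped, and meets every component of $\Omega'$;
\item[(ii)] on each other component of $\p\Omega'$, either $\theta_+\ge0$ or $\theta_-\ge0$ for the normal pointing out of $\Omega'$. (This allows apparent horizons.)
\end{enumerate}
If a fill-in induces $(\tilde\theta_+,\tilde\theta_-,\tilde\alpha)$ on $\Sg$ and $\sigma\in C^\infty(\Sg)$, we call the triple $(e^\sigma\tilde\theta_+,e^{-\sigma}\tilde\theta_-,\tilde\alpha+d\sigma)$ \emph{admissible}.
\end{definition}

An \emph{observer} along $\Sg$ is a pair $T=(N,X)$, where $N$ is a function, $X$ is a section of $T\Sg\oplus\R\nu$, and $|X|<N$. Let $N_\pm=\frac12(N\pm\la X,\nu\ra)$.

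\begin{definition}\label{d-mass}
Let $\Sg$ be untrapped. For an admissible triple $(\theta'_+,\theta'_-,\alpha')$, put $\delta_\pm=\theta'_\pm-\theta_\pm$, $\beta=\alpha'-\alpha$ and
\[
\LL=N_+\delta_++N_-\delta_--\beta(X^\top),\qquad
\Q=\sum_\pm N_\pm\Big(\frac{\delta_\pm^2}{\theta'_\pm}+\frac{2|\beta|^2}{\theta'_\mp}\Big).
\]
The \emph{quasi-local energy} is
\[
\E(\Sg;T)=2b_n\sup\int_\Sg(\LL-\Q)\in[-\infty,\infty],
\]
where the supremum is over admissible triples. For $\kappa=0$, the \emph{quasi-local mass} is
\[
\m(\Sg)=\inf\{\E(\Sg;T): N^2-|X|^2=1\}.
\]
\end{definition}

The term $\LL$ is a difference of Brown--York Hamiltonian densities \cite{BY}, since
\begin{equation}\label{e-ham}
N_+\theta_++N_-\theta_--\alpha(X^\top)=NH-\pi(\nu,X).
\end{equation}
For time-symmetric data, a time-symmetric fill-in and $T=(1,0)$, the integrand $\LL-\Q$ is simply $H(1-H/H')$.

In a spacetime, $T$ stands for $Ne_0+X$, where $e_0$ is the future unit normal of $M$. A boost of the normal frame of $\Sg$ replaces $(\theta_\pm,\alpha,N_\pm)$ by $(e^{\pm\sigma}\theta_\pm,\alpha+d\sigma,e^{\mp\sigma}N_\pm)$. Boosting the admissible triple in the same way leaves $\LL$ and $\Q$ unchanged. So $\E$ and $\m$ do not depend on the spacelike hypersurface through $\Sg$.

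Our first result says that these quantities behave like a mass.

\begin{thm}\label{t-basic}
Let $(\Omega,g,k)$ be a fill-in of $\Sg$, and give $\Sg$ the induced data.
\begin{enumerate}
\item[(i)] $\E(\Sg;T)\ge0$ for all $T$. If $\kappa=0$, then $0\le\m(\Sg)\le2b_n\int_\Sg\sqrt{\theta_+\theta_-}$.
\item[(ii)] If $\kappa=0$, $\Omega$ is a spacelike hypersurface in $\R^{n,1}$ and $T$ is a future timelike translation, then $\E(\Sg;T)=0$. Hence $\m(\Sg)=0$. If $\kappa=1$, $\Omega\subset\HH^n$ and $k=0$, then $\E(\Sg;(V,0))=0$ for every positive potential $V$.
\end{enumerate}
Suppose further that $\Omega$ is connected and $\p\Omega=\Sg$.
\begin{enumerate}
\item[(iii)] If $\kappa=0$ and $\mu>|J|$ at some point, then $\m(\Sg)>0$.
\item[(iv)] If $k=0$ and $\E(\Sg;(N,0))=0$, then $\mu=0$, and $N$ extends to a solution of $\nabla^2V=V(\Ric+\kappa ng)$ with $\Delta V=\kappa nV$. In particular, if $\kappa=0$ and $N=1$, then $\Omega$ is Ricci flat.
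\end{enumerate}
\end{thm}

To describe the limits, set
\[
(\ve,\bar V)=(|x|^{-1-\tau},1)\ \text{ if AF},\qquad(\ve,\bar V)=(e^{-\tau\rho},\cosh\rho)\ \text{ if AH}.
\]

\begin{definition}\label{d-exh}
Let $\Omega_j\subset M$ be smooth compact domains such that every compact set lies in $\Omega_j$ for large $j$. Let $\Sg_j$ be the part of $\p\Omega_j$ in the end, with the spin structure of the end. We call $\{\Sg_j\}$ a \emph{regular exhaustion} if $H>0$ on $\Sg_j$ and
\begin{equation}\label{e-reg}
\sup_{\Sg_j}\frac\ve H\to0,\qquad\int_{\Sg_j}\frac{\bar V\ve^2}H\to0 .
\end{equation}
\end{definition}

There is no condition on the topology, the eccentricity or the individual principal curvatures of $\Sg_j$. The main results are the following.

\begin{thm}\label{t-energy}
Let $\{\Sg_j\}$ be a regular exhaustion of $(M,g,k)$.
\begin{enumerate}
\item[(I)] Suppose the data are AF. Let $e_i=\sum_l(g^{-1/2})_{il}\p_l$ and $T=(N,\sum X^ie_i)$, where $N$ and $X^i$ are constants with $|X|<N$. Then
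\[
\lim_{j\to\infty}\E(\Sg_j;T)=NE+\sum_iX^i\mathbf P_i .
\]
\item[(II)] Suppose the data are AH. Then for every positive potential $V$,
\[
\lim_{j\to\infty}\E(\Sg_j;(V,0))=\mathbf M(V).
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{t-mass}
Let $(M,g,k)$ be AF and spin, and satisfy the DEC. Suppose $\p M$ is empty or is as in Definition \ref{d-fill}(ii). Then, along every regular exhaustion,
\[
\lim_{j\to\infty}\m(\Sg_j)=\sqrt{E^2-|\mathbf P|^2}.
\]
\end{thm}

A few remarks place these theorems in context.

\begin{remark}
Each of the following is a regular exhaustion.
\begin{enumerate}
\item[(a)] In the AF case: the nearly round families of \cite{MTX}, and the dilates of any strictly mean convex boundary of a Euclidean domain containing the origin.
\item[(b)] In the AH case: the coordinate spheres.
\item[(c)] Any exhaustion by outward minimizing domains with $H\ge c/|x|$ (AF) or $H\ge c$ (AH), for a fixed $c>0$.
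\end{enumerate}
For (c), comparing $\Omega_j$ with $\Omega_j\cup B_r$ gives $|\Sg_j\cap B_r|\le|S_r|$. Then \eqref{e-reg} follows by summing over annuli.
\end{remark}

\begin{remark}
Positive potentials span all potentials, so Theorem \ref{t-energy}(II) determines the whole mass vector. It holds for all $\tau>\frac n2$, the range in which \cite{CH} defines $\mathbf M$. The Brown--York limit in \cite{MTX} requires $\tau>n-1$. Theorem \ref{t-energy} needs neither the DEC nor a spin structure on $M$. It concerns $\E$, and does not assert that the Brown--York integral itself converges.
\end{remark}

\begin{remark}
In dimension three, the limit of the Brown--York mass was found for coordinate spheres in \cite{FST}, for nearly round surfaces in \cite{SWW}, and for other convex families in \cite{HMT}. You \cite{You} recently studied an intrinsic version in dimension four. The spacetime masses of Wang--Yau \cite{WY1} and Alaee--Khuri--Yau \cite{AKY} are defined for $n=3$, using embeddings in $\R^{3,1}$. See \cite{WY2} for the limit of the Wang--Yau energy. The masses of Bartnik \cite{Bartnik} and Bray \cite{Bray} are not tied to a shape, but they are defined by the total mass of extensions or by the area of horizons.

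We know of no earlier Brown--York type mass which is nonnegative, vanishes for all untrapped boundaries in Minkowski space, and has the correct limit along non-convex exhaustions or in all spacetime dimensions.
\end{remark}

\begin{remark}
Taking a supremum over fill-ins is an idea of Jauregui \cite{Jauregui} and Mantoulidis--Miao \cite{MM}; see also \cite{FHH}. Harmonic means of the mean curvature of fill-ins are estimated in \cite{WW}. Our Lemma \ref{l-HM} is the inequality of Hijazi--Montiel \cite{HM} and Hijazi--Montiel--Raulot \cite{HMR}, written for general initial data; compare \cite{Raulot}. The new ingredient is the penalty $\Q$. It is large enough to absorb the error in that inequality, and small enough to disappear in the limit. The deformation in Section \ref{s-mass} is modeled on \cite{CS,EHLS}.
\end{remark}

\begin{remark}
The construction has limitations. It uses spin fill-ins and untrapped boundaries, and the coefficients in $\Q$ are not canonical. We do not prove monotonicity, characterize the zero set of $\m$, or treat null infinity. Also, by Theorem \ref{t-basic}(i), $\m$ is small near a horizon. Remark \ref{r-schw} gives a rescaling that is exact on Schwarzschild spheres.
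\end{remark}

Section \ref{s-bounds} contains the basic estimate and the proof of Theorem \ref{t-basic}. Theorems \ref{t-energy} and \ref{t-mass} are proved in Sections \ref{s-energy} and \ref{s-mass}.

\section{Bounds for the quasi-local energy}\label{s-bounds}

Let $S_0$ be the complex spinor bundle of a spin initial data set, with $Y\cdot Y\cdot=-|Y|^2$. On $S=S_0\oplus S_0$ define
\[
Y(\psi_1,\psi_2)=(Y\cdot\psi_1,-Y\cdot\psi_2),\qquad e_0(\psi_1,\psi_2)=(\psi_2,\psi_1).
\]
Then $e_0$ is a parallel Hermitian involution that anticommutes with tangent vectors. We identify vectors with $1$-forms, and put
\[
\hat\nabla_Y=\nabla_Y+\tfrac12k(Y)e_0+\tfrac{i\kappa}2Y,\qquad\hat D=\sum_le_l\hat\nabla_{e_l}.
\]
Along a hypersurface, let $B=\hat\nabla_\nu+\nu\hat D=\sum_A\nu e_A\hat\nabla_{e_A}$, where $\{e_A\}$ is an orthonormal tangent frame. Witten's identity \cite{Witten,GHHP} reads
\begin{equation}\label{e-witten}
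\int_\Omega\Big(|\hat\nabla\psi|^2-|\hat D\psi|^2+\tfrac12\la(\mu+Je_0)\psi,\psi\ra\Big)=\int_{\p\Omega}\re\la B\psi,\psi\ra .
\end{equation}
To check it, compare with the Lichnerowicz formula. The additional first order terms are $2\re\sum_l\la\nabla_{e_l}\psi,C_l\psi\ra$, where $C_l=\frac12\pi(e_l)e_0-\frac{i\kappa(n-1)}2e_l$ is Hermitian. The additional zeroth order term is $\frac14(|k|^2-(\tr k)^2-\kappa n(n-1))|\psi|^2$. Integration by parts gives \eqref{e-witten}.

On $S|_\Sg$, the map $\Gamma=\nu e_0$ is a Hermitian involution. Write $\psi_\pm$ for the components of $\psi$ in its $\pm1$ eigenbundles. Let $\nabla^\Sg$ be the intrinsic spin connection, and for a $1$-form $\alpha$ define
\[
\D_\alpha=\sum_A\nu e_A\nabla^\Sg_{e_A}+\tfrac12\alpha e_0-\tfrac{i\kappa(n-1)}2\nu .
\]
This operator is formally self-adjoint and anticommutes with $\Gamma$. It depends only on $\gamma$, the spin structure, $\alpha$ and $\kappa$. The spinorial Gauss formula and the identity $\pi(\nu)=-(\tr_\Sg k)\nu+\alpha$ give
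\begin{equation}\label{e-B}
B\psi=\D_\alpha\psi-\tfrac12(\theta_+\psi_++\theta_-\psi_-).
\end{equation}

\begin{lma}\label{l-HM}
If $(\theta'_+,\theta'_-,\alpha')$ is admissible, then every smooth section $\vp$ of $S|_\Sg$ satisfies
\[
\int_\Sg\theta'_\pm|\vp_\pm|^2\le4\int_\Sg\frac{|\D_{\alpha'}\vp_\pm|^2}{\theta'_\mp}.
\]
\end{lma}

\begin{proof}
We treat the upper sign, the other being symmetric. First suppose the triple is induced by a fill-in $\Omega'$. We solve $\hat D\psi=0$ with $\psi_+=\vp_+$ on $\Sg$. On another boundary component we impose $\psi_-=0$ if $\theta_+\ge0$ there, and $\psi_+=0$ otherwise.

These chirality conditions are elliptic and self-adjoint for the Riemannian Dirac operator \cite{BB}. Since $\hat D$ differs from that operator by a term of order zero, the problem has index zero. By \eqref{e-witten}, \eqref{e-B} and the DEC, a solution of the homogeneous problem is $\hat\nabla$-parallel and vanishes on $\Sg$, so it is zero. Hence a smooth solution $\psi$ exists.

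The other boundary components contribute nonpositive terms to the right side of \eqref{e-witten}. Therefore
\begin{align*}
0&\le\int_\Sg\Big(2\re\la\D_{\alpha'}\vp_+,\psi_-\ra-\tfrac12\theta'_-|\psi_-|^2-\tfrac12\theta'_+|\vp_+|^2\Big)\\
&\le\int_\Sg\Big(\frac{2|\D_{\alpha'}\vp_+|^2}{\theta'_-}-\tfrac12\theta'_+|\vp_+|^2\Big).
\end{align*}
For a general admissible triple, note that $\nu\vp_\pm=\mp e_0\vp_\pm$. Hence $\D_{\alpha'}(e^{\pm\sigma/2}\vp_\pm)=e^{\pm\sigma/2}\D_{\alpha'+d\sigma}\vp_\pm$, and it suffices to apply the first case to $e^{\pm\sigma/2}\vp_\pm$.
\end{proof}

From now on $\vp$ is a pair of sections of $S$, and operators act componentwise. We say that $\vp$ \emph{represents} $(N,X)$ if $|\vp|^2=N$ and $\la Ye_0\vp,\vp\ra=\la X,Y\ra$ for all $Y$. Then $|\vp_\pm|^2=N_\pm$.

\begin{lma}\label{l-upper}
Let $\Sg$ be untrapped, let $\vp$ represent $T$, and put $\eta=B\vp$. If $20|\eta_\pm|\le\theta_\pm\sqrt{N_\pm}$, then
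\[
\E(\Sg;T)\le4b_n\int_\Sg\re\la\eta,\vp\ra+96b_n\int_\Sg\sum_\pm\frac{|\eta_\pm|^2}{\theta_\pm}.
\]
\end{lma}

\begin{proof}
Fix an admissible triple and set $U_\pm=\beta e_0\vp_\mp-\delta_\pm\vp_\pm$. By \eqref{e-B},
\[
2\D_{\alpha'}\vp_\mp=\theta'_\pm\vp_\pm+U_\pm+2\eta_\pm,\qquad\sum_\pm\re\la U_\pm,\vp_\pm\ra=-\LL .
\]
Insert the first identity in the two inequalities of Lemma \ref{l-HM} and add them. The terms $\int\theta'_\pm N_\pm$ cancel, leaving
\[
\int_\Sg\LL\le2\int_\Sg\re\la\eta,\vp\ra+\frac12\int_\Sg\sum_\pm\frac{|U_\pm+2\eta_\pm|^2}{\theta'_\pm}.
\]
The Cauchy--Schwarz inequality with weights $\frac23,\frac14,\frac1{12}$ gives
\[
\tfrac12|U_\pm+2\eta_\pm|^2\le\tfrac34N_\pm\delta_\pm^2+2N_\mp|\beta|^2+24|\eta_\pm|^2 .
\]
Consequently,
\[
\int_\Sg(\LL-\Q)\le2\int_\Sg\re\la\eta,\vp\ra+\int_\Sg\sum_\pm\frac{24|\eta_\pm|^2-\frac14N_\pm\delta_\pm^2}{\theta'_\pm}.
\]
Where $\theta'_\pm\ge\theta_\pm/2$, the last fraction is at most $48|\eta_\pm|^2/\theta_\pm$. Elsewhere $\delta_\pm^2>\theta_\pm^2/4$, and the fraction is nonpositive because $\frac{24}{400}<\frac1{16}$.
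\end{proof}

\begin{lma}\label{l-model}
Every future timelike translation of $\R^{n,1}$ is represented, along any spacelike hypersurface, by a $\hat\nabla$-parallel pair. The same holds for $(V,0)$ on $(\HH^n,g_0,0)$ if $V$ is a positive potential.
\end{lma}

\begin{proof}
On a spacelike hypersurface of $\R^{n,1}$, $\hat\nabla$ is the restriction of the trivial ambient spin connection. If $\hat\nabla\vp=0$, the represented pair satisfies $dN=-k(X)$ and $\nabla X=-Nk$. So it is a translation, and we need only prescribe it at one point. For a unit vector $e$, unit eigenvectors of the involution $ee_0$ represent $(1,\pm e)$. A pair of multiples of these represents any $(N,X)$ with $X$ parallel to $e$.

On $\HH^n$, $\hat\nabla$ is flat and preserves $S_0\oplus0$. A parallel section $\vp$ of this subbundle has $X=0$. The function $V=|\vp|^2$ satisfies $dV(Y)=-\la iY\vp,\vp\ra$ and $\nabla_0^2V=Vg_0$. A potential is determined by $V$ and $dV$ at the origin, and it is positive exactly when $V>0$ and $|dV|\le V$ there. All such values are obtained from a pair of multiples of eigenvectors of $ie$.
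\end{proof}

Lower bounds for $\E$ will come from conformal changes.

\begin{lma}\label{l-conf}
Let $(\Omega,g)$ be compact with boundary $\Sg$.
\begin{enumerate}
\item[(a)] Put $f=R_g+\kappa n(n-1)$. Suppose $z>-1$ solves
\begin{equation}\label{e-z}
-a\Delta z+(a\kappa n+f)z=-f,\qquad z|_\Sg=0 .
\end{equation}
Then $((1+z)^{4/(n-2)}g,0)$ satisfies the DEC, and its boundary has mean curvature $H+\frac a2\p_\nu z$.
\item[(b)] Let $\kappa=0$, $\lambda=e^{-u/(n-1)}$ and $(g',k')=(\lambda^2g,\lambda k)$. Then
\[
\lambda^2\mu'=\mu+\Delta u-\tfrac{n-2}{2(n-1)}|\nabla u|^2,\qquad\lambda J'=J-k(\nabla u,\cdot).
\]
If $u|_\Sg=0$, the new mean curvature is $H-\p_\nu u$.
\end{enumerate}
\end{lma}

\begin{proof}
Part (b) and the formulae for the mean curvature are the usual transformation laws. In (a), put $p=\frac{n+2}{n-2}$, so that $a=(n-1)(p-1)$. The new scalar curvature is $-\kappa n(n-1)(1+pz)(1+z)^{-p}$. This is at least $-\kappa n(n-1)$ by Bernoulli's inequality.
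\end{proof}

\begin{proof}[Proof of Theorem \ref{t-basic}]
(i) The data of $\Sg$ are admissible and give $\LL=\Q=0$. If $X^\top=0$, then
\[
\LL-\Q\le\sum_\pm N_\pm\theta_\pm(1-\theta_\pm/\theta'_\pm)\le\sum_\pm N_\pm\theta_\pm.
\]
The unit observer with $X^\top=0$ and $N_\pm=\frac12\sqrt{\theta_\mp/\theta_\pm}$ gives the bound on $\m$.

(ii) Apply Lemma \ref{l-upper} to the pair from Lemma \ref{l-model}, for which $\eta=0$, and use (i).

(iii) Let $O$ be an interior ball on whose closure $\mu>|J|$. Choose a Morse function $\zeta$ with $\zeta=0$ and $\p_\nu\zeta<0$ on $\Sg$. After an interior diffeomorphism, all its critical points lie in $O$. For large $L$,
\[
L|\nabla\zeta|^2+\Delta\zeta-|k||\nabla\zeta|>0\quad\text{outside }O.
\]
So for small $t>0$, Lemma \ref{l-conf}(b) with $u=t(e^{L\zeta}-1)$ produces a fill-in. It has $\beta=0$ and $\delta_\pm=w:=-\p_\nu u>0$. For every unit observer,
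\[
\LL-\Q=\sum_\pm\frac{N_\pm w\theta_\pm}{\theta_\pm+w}\ge cN\ge c,
\]
where $c>0$ does not depend on the observer.

(iv) Here $f=2\mu\ge0$. If $f\not\equiv0$, the maximum principle and the Hopf lemma show that the solution of \eqref{e-z} has $-1<z\le0$ and $w=\frac a2\p_\nu z>0$. The resulting fill-in gives $\LL-\Q=NHw/(H+w)>0$, a contradiction. Thus $f=0$.

Let $V$ solve $\Delta V=\kappa nV$ with $V|_\Sg=N$. Let $q$ be a symmetric tensor with compact support in the interior. For the metric $g+tq$ and small $|t|$, equation \eqref{e-z} has a solution $z=O(t)$ in $C^2$. The resulting fill-in has $\Q=O(t^2)$, and Green's formula gives
\[
\int_\Sg\LL=\frac a2\int_\Sg N\p_\nu z=\frac t2\int_\Omega V\,DR_g(q)+O(t^2).
\]
Since $\E=0$ and $t$ has either sign, $\int_\Omega V\,DR_g(q)=0$ for all $q$. This means $\nabla^2V-(\Delta V)g-V\Ric=0$.
\end{proof}

\begin{remark}\label{r-schw}
Let $\kappa=0$. Suppose $\Sg$ bounds a Euclidean domain with mean curvature $H_0>0$, and carries the data $\theta_\pm=cH_0$, $\alpha=0$, with $c\in(0,1]$ constant. Theorem \ref{t-basic}(ii) for $T=(1,0)$ says that every admissible triple satisfies
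\[
\frac12\int_\Sg\sum_\pm\frac{H_0^2+2|\alpha'|^2}{\theta'_\pm}\ge\int_\Sg H_0.
\]
Hence $\E(\Sg;(1,0))\le2b_nc(1-c)\int_\Sg H_0$. The flat fill-in gives the reverse inequality for every unit observer, so $\m=2b_nc(1-c)\int_\Sg H_0$.

With $\mathcal M=2b_n\int_\Sg\sqrt{\theta_+\theta_-}$, the rescaled mass
\[
\frac{\m(2\mathcal M-\m)}{2(\mathcal M-\m)}
\]
therefore equals $m$ on every symmetry sphere outside the horizon of the Schwarzschild metric of mass $m>0$. The rescaling does not change the limit in Theorem \ref{t-mass}. Indeed $\int_{\Sg_j}|x|^{1-n}$ is bounded below, so $\mathcal M\to\infty$ by \eqref{e-reg}.
\end{remark}

\section{Limits of the quasi-local energy in AF and AH data}\label{s-energy}

Fix a large $r$. Let $r'=2r$ in the AF case and $r'=r+1$ in the AH case. Choose a standard radial cutoff $\chi$ with $\chi=0$ on $B_r$ and $\chi=1$ outside $B_{r'}$. On all of $\MM$, set
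\[
g_r=g_0+\chi h,\qquad f=R_{g_r}+\kappa n(n-1).
\]
Let $D_j\subset\MM$ be the compact domain bounded by $\Sg_j$. For large $j$, $g_r=g$ near $\Sg_j$. Define
\begin{align*}
&\vr=(r^2+|x|^2)^{1/2},\quad\ell=\vr,\quad\phi=\vr^{-\tau}&&\text{if AF},\\
&\ell=1,\quad\phi=(\cosh r+\cosh\rho)^{-\tau}&&\text{if AH}.
\end{align*}
Then $\chi h$ and $f$ vanish on $B_r$, and
\[
|\chi h|+\ell|\nabla_0(\chi h)|+\ell^2|\nabla_0^2(\chi h)|+\ell^2|f|\le C\phi .
\]
Outside $B_r$, $\phi/\ell$ is comparable to $\ve$. The lower bounds on $\tau$ imply
\begin{equation}\label{e-tail}
\int_{\MM\setminus B_r}\bar V\ve^2\to0\quad\text{as }r\to\infty .
\end{equation}

In what follows, $C$ is independent of $r$ and $j$. The symbol $o(1)$ denotes a quantity that tends to zero when first $j\to\infty$ and then $r\to\infty$. Integrals and Laplacians refer to $g_r$. We write $T=(N,X)$ for the observer in either part of Theorem \ref{t-energy}, so $N$ is a positive potential and $N\le C\bar V$.

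\begin{lma}\label{l-flux}
We have $b_n\int_{D_j}Nf=\mathbf M(N)+o(1)$. In the AF case, we also have $2b_n\int_{\Sg_j}\pi(\nu,X)=\sum X^i\mathbf P_i+o(1)$.
\end{lma}

\begin{proof}
Expanding the scalar curvature at $g_0$ as in \cite{CH} gives
\[
Nf\,dv_{g_r}=\big(\dv_0\mathbb U(N,\chi h)+O(\bar V\ve^2)\big)\,dv_{g_0},
\]
where the error vanishes on $B_r$. Integrate over $B_{r'}$ and use \eqref{e-tail}. Outside $B_{r'}$ we have $f=2\mu+O(\ve^2)$, so that region contributes $o(1)$.

In the AF case, $\dv(\pi(X))=J(X)+O(\ve^2)$ is integrable. The second claim follows from the divergence theorem between $\Sg_j$ and a larger coordinate sphere.
\end{proof}

Denote the limit asserted in Theorem \ref{t-energy} by $\E_\infty$. Since $X=0$ in the AH case, Lemma \ref{l-flux} says in both cases that
\begin{equation}\label{e-limit}
b_n\int_{D_j}Nf+2b_n\int_{\Sg_j}\pi(\nu,X)=\E_\infty+o(1).
\end{equation}
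Since $|k|\le C\ve$, condition \eqref{e-reg} gives $\theta_\pm\ge H/2$ on $\Sg_j$ for large $j$.

\begin{lma}\label{l-limsup}
$\limsup_{j\to\infty}\E(\Sg_j;T)\le\E_\infty$.
\end{lma}

\begin{proof}
Take the parallel pair on $(\MM,g_0,0)$ from Lemma \ref{l-model}. The positive symmetric map from $g_0$-orthonormal frames to $g_r$-orthonormal frames lifts to a unitary isomorphism of spinor bundles that intertwines Clifford multiplication. Under it, the two spin connections differ by $O(|\nabla_0(\chi h)|)$; see \cite{BG}. The image $\vp$ of the pair represents $T$ on $\Sg_j$, and $|\vp|^2=N$ everywhere.

Let $\hat\nabla^0$ and $B^0$ be the operators of the data $(g_r,0)$. Then $\hat\nabla^0\vp=0$ on $B_r$, and $|\hat\nabla^0\vp|\le C\ve\sqrt N$ elsewhere. By \eqref{e-witten} on $D_j$ and \eqref{e-tail},
\[
4\int_{\Sg_j}\re\la B^0\vp,\vp\ra=\int_{D_j}Nf+o(1).
\]
For the data $(g,k)$ we have $\eta=B\vp=B^0\vp+\frac12\pi(\nu)e_0\vp$. Hence $|\eta|\le C\ve\sqrt N$, and \eqref{e-limit} gives
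\[
4b_n\int_{\Sg_j}\re\la\eta,\vp\ra=\E_\infty+o(1).
\]
Also $N_\pm\ge N/C$. By \eqref{e-reg}, Lemma \ref{l-upper} applies for large $j$, and its last term tends to zero.
\end{proof}

For the opposite inequality we need a boundary estimate that does not depend on the second fundamental form of $\Sg_j$.

\begin{lma}\label{l-barrier}
Let $x_0\in\Sg_j$ and $\ell_0=\ell(x_0)/10$. Let $\mathcal B$ be the $g_0$-ball of radius $\ell_0$ about $x_0$. Suppose $z=0$ on $\Sg_j$ and $|z|+\ell_0^2|\Delta z|\le A$ on $D_j\cap\mathcal B$. Then
\[
|z(x)|\le CA\,\ell_0^{-1}\operatorname{dist}(x,x_0)\quad\text{on }D_j\cap\mathcal B .
\]
\end{lma}

\begin{proof}
Rescale so that $\ell_0=1$. The curvature of $g_r$ is then uniformly bounded on the ball of radius $5$ about $x_0$. Let $d$ be the $g_r$-distance to $\Sg_j$, so $d\le2$ on $D_j\cap\mathcal B$. Since $H>0$, Laplacian comparison gives $\Delta d\le K$ there in the barrier sense, with $K$ uniform.

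Let $\zeta$ be the squared $g_0$-distance to $x_0$, and put
\[
\Psi=\zeta+L\big(1-e^{-(K+1)d}\big).
\]
Then $\Delta\Psi\le C-L(K+1)e^{-2(K+1)}\le-2$ in the barrier sense, for a uniform $L$. Moreover, $|z|\le A\Psi$ on the boundary of $D_j\cap\mathcal B$. The maximum principle gives $|z|\le A\Psi$ throughout, which proves the claim.
\end{proof}

\begin{lma}\label{l-liminf}
$\liminf_{j\to\infty}\E(\Sg_j;T)\ge\E_\infty$.
\end{lma}

\begin{proof}
In the AF case, $-\Delta_0\phi\ge\tau(n-2-\tau)\phi\ell^{-2}$. In the AH case, let $y=\cosh\rho/(\cosh r+\cosh\rho)\in(0,1)$. Then
\[
(-\Delta_0+n)\phi\ge\big(n+n\tau y-\tau(\tau+1)y^2\big)\phi\ge\min\{n,(n-\tau)(1+\tau)\}\,\phi .
\]
As $\sup\phi\to0$ when $r\to\infty$, in both cases we obtain for large $r$
\[
(-a\Delta+a\kappa n+f)\phi\ge C^{-1}\phi\ell^{-2}.
\]
Thus $\phi$ is a positive strict supersolution. So \eqref{e-z} has a unique solution $z$ on $(D_j,g_r)$, and
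\[
|z|+\ell^2|\Delta z|\le C\phi .
\]
In particular $z>-1$. By Lemma \ref{l-barrier}, $w=\frac a2\p_\nu z$ satisfies $|w|\le C\ve$.

By Lemma \ref{l-conf}(a) and \eqref{e-reg}, for large $j$ we get a fill-in with $\theta'_\pm=H+w\ge H/2$ and $\alpha'=0$. It induces the given spin structure on $\Sg_j$, because the end is simply connected. By \eqref{e-ham},
\[
\LL=Nw+\pi(\nu,X),\qquad\Q\le C\bar V\ve^2/H .
\]
Green's formula gives
\[
2\int_{\Sg_j}Nw=\int_{D_j}Nf(1+z)-a\int_{D_j}z(\Delta N-\kappa nN).
\]
The functions $Nfz$ and $z(\Delta N-\kappa nN)$ vanish on $B_r$, and are $O(\bar V\ve^2)$ outside it. By \eqref{e-tail}, \eqref{e-limit} and \eqref{e-reg}, it follows that $2b_n\int_{\Sg_j}(\LL-\Q)=\E_\infty+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-energy}]
Both parts follow from Lemmas \ref{l-limsup} and \ref{l-liminf}.
\end{proof}

\section{Limit of the quasi-local mass in AF data}\label{s-mass}

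The infimum defining $\m$ includes observers that vary wildly along $\Sg_j$. To control them all, we build one fill-in whose Hamiltonian density exceeds that of $\Sg_j$, at each point, by a nonnegative multiple of a fixed timelike vector.

Throughout this section the data are AF, the DEC holds, and $E>|\mathbf P|$. We keep the notation of Section \ref{s-energy}. Let $k_r=\chi k$, and let $\pi_r,\mu_r,J_r$ belong to $(g_r,k_r)$. Vectors are expressed in the frame $e_i=\sum_l(g_r^{-1/2})_{il}\p_l$, which satisfies $|\nabla e_i|+\vr|\nabla^2e_i|\le C\vr^{-1-\tau}$. For a scalar or vector valued function $U$, write
\[
\|U\|=|\nabla U|+|U|/\vr .
\]
Both $\nabla U$ and $\Delta U$ are taken componentwise.

Given $U=(u,Y^1,\dots,Y^n)$, let $Y=\sum Y^ie_i$ and $\lambda=e^{-u/(n-1)}$. Define new data by
\begin{equation}\label{e-deform}
g'=\lambda^2g_r,\qquad\pi'=\lambda\big(\pi_r+\mathrm L_Yg_r-(\dv Y)g_r\big),
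\end{equation}
where $\mathrm L$ is the Lie derivative.

\begin{lma}\label{l-deform}
If $\|U\|\le C_*\vr^{-1-\tau}$, then in the frame $\lambda^{-1}e_i$,
\[
\lambda^2(\mu',J')=(\mu_r,J_r)+\Delta U+O(\vr^{-1-\tau}\|U\|),
\]
with a constant depending only on $C_*$ and the data. If $U=0$ on $\Sg_j$, then there
\[
H'=H-\p_\nu u,\qquad\pi'(\nu)=\pi(\nu)+\nabla_\nu Y .
\]
\end{lma}

\begin{proof}
The tensor $Q=\mathrm L_Yg_r-(\dv Y)g_r$ is $O(\|U\|)$. Its divergence is
\[
\tr\nabla^2Y+\Ric(Y)=\sum_i(\Delta Y^i)e_i+O(\vr^{-1-\tau}\|U\|).
\]
Adding $Q$ to $\pi_r$ changes $\mu_r$ by $O(|k_r||Q|+|Q|^2)$. Now apply Lemma \ref{l-conf}(b). On $\Sg_j$ the tangential derivatives of $Y$ vanish, so $Q(\nu)=\nabla_\nu Y$.
\end{proof}

Let $\zeta$ be a cutoff equal to $1$ on $B_{2r}$ and supported in $B_{3r}$. Put $F=\zeta\,(\mu_r,J_r)$. The remainder $(\mu_r,J_r)-F$ lies in the cone $\{(t,y):t\ge|y|\}$. Write
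\[
\int F=E_r(1,\xi),\qquad\xi\in\R^n .
\]
As in Lemma \ref{l-flux}, $2b_nE_r\to E$ and $\xi\to\mathbf P/E$ when $r\to\infty$. So $1-|\xi|\ge1/C$ for large $r$. Choose a smooth $q\ge0$, supported in $B_r$, with $\int q=E_r$ and $q\le Cr^{-n}$.

Let $\G$ be the Green operator of $-\Delta$ on $(\R^n,g_r)$. Its kernel is comparable to $|x-y|^{2-n}$, uniformly in $r$ \cite{LSW}. Together with scaled interior estimates, this gives
\begin{equation}\label{e-green}
\|\G s\|\le C\Big(\sup\vr^n|s|+\int|s|\Big)\vr^{1-n},\qquad\G q\ge C^{-1}\vr^{2-n}.
\end{equation}

\begin{lma}\label{l-W}
For each large $r$ there are $R\ge3r$ and a smooth $W$, supported in $B_{2R}$, such that
\[
\Delta W=q\,(1,\xi)-F+Z,\qquad\|W\|\le Cr^{n-2-\tau}\vr^{1-n}.
\]
Here $Z$ is supported in $\overline{B_{2R}}\setminus B_R$, and $|Z|\le r^{-1}R^{-n}$.
\end{lma}

\begin{proof}
Let $W_0=\G(F-q(1,\xi))$. The source is supported in $B_{3r}$ and is bounded by $Cr^{-2-\tau}$. So \eqref{e-green} gives the stated bound for $W_0$.

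The source has integral zero, so $W_0$ has zero flux through large spheres. Keep $r$ fixed and let $R\to\infty$. The functions $R^{n-2}W_0(Rx)$ subconverge in $C^1_{\rm loc}(\R^n\setminus\{0\})$ to a Euclidean harmonic function that is $O(|x|^{2-n})$ and has zero flux. Such a function vanishes. Hence $|x|^{n-1}\|W_0\|\to0$ at infinity. We obtain $W$ by cutting off $W_0$ between $S_R$ and $S_{2R}$, with $R$ large.
\end{proof}

\begin{lma}\label{l-u}
For $r$ large, and then $j$ large, there is a smooth $u\ge0$ on $D_j$, vanishing on $\Sg_j$, with the following properties.
\begin{enumerate}
\item[(a)] The data \eqref{e-deform} with $U=u\,(1,\xi)+W$ satisfy the DEC.
\item[(b)] The function $w=-\p_\nu u$ satisfies $0\le w\le C\ve$ and $\int_{\Sg_j}w=E_r+o(1)$.
\end{enumerate}
\end{lma}

\begin{proof}
Since $\tau<n-2$, Lemma \ref{l-W} gives $\|W\|\le C\vr^{-1-\tau}$. For $U$ as in (a),
\[
(\mu_r,J_r)+\Delta U=\big[(\mu_r,J_r)-F\big]+(q+\Delta u)(1,\xi)+Z .
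\]
Suppose $u\ge0$ and $\|u\|\le\vr^{-1-\tau}$. By Lemma \ref{l-deform} and $1-|\xi|\ge1/C$, there is a constant $K$, independent of $r$ and $j$, such that (a) holds whenever
\begin{equation}\label{e-u}
\Delta u=K\vr^{-1-\tau}\sqrt{|\nabla u|^2+\vr^{-2}u_+^2}+s-q
\end{equation}
with $s\ge K(|Z|+\vr^{-1-\tau}\|W\|)$. Here $u_+=\max(u,0)$.

We have $\vr^{-1-\tau}\|W\|\le Cr^{n-2-2\tau}r^\tau\vr^{-n-\tau}$, and $2\tau>n-2$. So we can fix such an $s$, smooth and supported in $B_{3R}$, with
\begin{equation}\label{e-s}
\sup\vr^ns+\int s\to0\quad\text{as }r\to\infty .
\end{equation}

The right side of \eqref{e-u} is Lipschitz in $(u,\nabla u)$ and nondecreasing in $u$, so the comparison principle holds. The maximum principle and $W^{2,p}$ estimates give a priori bounds on $D_j$. The Leray--Schauder theorem \cite[Chapter 11]{GT} then yields a solution $u\in C^{2,1/2}(D_j)$ with $u|_{\Sg_j}=0$.

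\emph{Positivity and smoothness.} Put $\underline u=\G(q-s-K'\vr^{-n-\tau})$. For any fixed $K'$, once $r$ is large, \eqref{e-green} and \eqref{e-s} give $\underline u>0$ and $\|\underline u\|\le C_1\vr^{1-n}$, with $C_1$ independent of $K'$. Take $K'=KC_1$. Then $\underline u$ is a subsolution of \eqref{e-u}, and so is $\underline u-\max_{\Sg_j}\underline u$. The latter is positive on $\overline{B_{3R}}$ for large $j$. Hence $u>0$ on $\overline{B_{3R}}$.

Outside $B_{3R}$ we have $s=q=0$, and the maximum principle gives $u\ge0$. On the component of $D_j$ containing $B_{3R}$, $u>0$ in the interior, and $\p_\nu u<0$ by the Hopf lemma. There the square root in \eqref{e-u} is a smooth function of $(u,\nabla u)$ once $u_+$ is replaced by $u$, so $u$ is smooth. On the other components $u=0$.

\emph{Size.} Since $\Delta u\ge-q$, we have $u\le\bar u$, where $\Delta\bar u=-q$ on $D_j$ and $\bar u|_{\Sg_j}=0$. Now $\bar u\le\G q\le C\vr^{2-n}$, so Lemma \ref{l-barrier} yields
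\[
0\le u\le C\vr^{1-n}\min\{\vr,\operatorname{dist}(\cdot,\Sg_j)\}.
\]
Apply the interior gradient estimate for \eqref{e-u} on balls whose radius is a small fixed multiple of this minimum. This gives $\|u\|\le C\vr^{1-n}$ on $D_j$. In particular $\|u\|\le\vr^{-1-\tau}$ for large $r$. This proves (a) and the pointwise bounds in (b).

Finally, integrating \eqref{e-u} gives
\[
\int_{\Sg_j}w=E_r-\int s+O\Big(\int\vr^{-n-\tau}\Big)=E_r+o(1).\qedhere
\]
\end{proof}

We can now prove the last theorem.

\begin{proof}[Proof of Theorem \ref{t-mass}]
For large $j$, $\Omega_j$ is a fill-in of $\Sg_j$, so $\m(\Sg_j)\ge0$. By Theorem \ref{t-energy}(I),
\[
0\le\limsup_{j\to\infty}\m(\Sg_j)\le\inf_{N^2-|X|^2=1}\Big(NE+\sum_iX^i\mathbf P_i\Big),
\]
where the infimum is over constant observers. Hence $E\ge|\mathbf P|$, and the infimum equals $\sqrt{E^2-|\mathbf P|^2}$. This settles the case $E=|\mathbf P|$.

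Suppose $E>|\mathbf P|$, and take the data of Lemma \ref{l-u}. We regard $\xi$ as the vector field $\sum\xi^ie_i$. Near $\Sg_j$ we have $U=u\,(1,\xi)$. By Lemma \ref{l-deform}, $H'=H+w$ and $\pi'(\nu)=\pi(\nu)-w\xi$. That is,
\[
\delta_\pm=w(1\pm\la\xi,\nu\ra)\ge0,\qquad\beta=-w\xi^\top .
\]
So these data form a fill-in, with $\theta'_\pm\ge H/2$. For \emph{every} unit observer $T=(N,X)$ along $\Sg_j$,
\[
\LL=(N+\la X,\xi\ra)w,\qquad\Q\le12Nw^2/H .
\]
Moreover,
\[
N+\la X,\xi\ra\ge\max\big\{(1-|\xi|)N,\ \sqrt{1-|\xi|^2}\big\}.
\]
By Lemma \ref{l-u}(b) and \eqref{e-reg}, $\sup_{\Sg_j}w/H\to0$. Thus $\Q\le o(1)\LL$ uniformly in $T$, and
\[
\m(\Sg_j)\ge(1-o(1))\sqrt{1-|\xi|^2}\;2b_n\int_{\Sg_j}w .
\]
Let $j\to\infty$ and then $r\to\infty$. The right side tends to $\sqrt{E^2-|\mathbf P|^2}$.
\end{proof}

\end{document}
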